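\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[1]
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Th.}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\it Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Convergent Resummation of Winter Model\\[2mm] at Arbitrary Volume}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the spectral problem of two cavities, with length ratio $N$, coupled through a $\delta$-barrier with coupling $g$. The known resummations of the momenta either have poles at the quasi-degenerate doublets (large $N$) or are restricted to $N\le4$. We construct elementary approximants without poles and prove that they converge geometrically for every level, every real $N\ge1$ and every $g>0$. The error bound is explicit and uniform in all three parameters. We also determine, at large $N$, the convergence radius of ordinary perturbation theory for every level. The $j$-th doublet has a splitting $2j/N^{3/2}$ at small $j$, and the doublets dissolve at $j\approx\sqrt N/\pi$. Finally, we prove that limited decay occurs in the model, and we find the boundary of the region where it occurs in the limit of large volume at fixed $g^2N$.
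\end{abstract}

\tableofcontents

\section{Introduction}

A metastable state enclosed in a box shows up through the way it distorts a discrete set of real levels. This is how resonances are identified in lattice field theory \cite{luscher} and in the stabilization method \cite{kromm}. Much of the information sits at the avoided crossings of the levels, which is where expansions in the coupling are least reliable.

A simple setting for this problem is Winter model \cite{winter} restricted to a segment,
\beq
\label{ham}
\hat H=-\frac{\partial^2}{\partial x^2}+\frac{1}{\pi g}\,\delta(x-\pi);
\qquad 0\le x\le L=(N+1)\pi;
\eeq
with wavefunctions vanishing at both ends. For $0<g\ll1$ and $N\gg1$, the modes $n=1,2,\dots$ of the small cavity are resonances immersed in the quasi-continuum of the large one.

Let us recall what is known. In ref.~\cite{fv}, Aglietti found secular terms $g^3N,\,g^4N^2,\dots$ in the perturbative series of the momenta. He resummed them by a multi-scale expansion at fixed $\xi=gN$, carried to third order in $g$. The resummed formulae have poles at
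\beq
\label{gj}
g_j=\frac{j}{nN};\qquad j=1,2,3,\dots;
\eeq
where the exact spectrum has quasi-degenerate doublets. Neighborhoods of these points must be excluded, and each formula must be reassigned to a different level after each pole. The accuracy was assessed numerically. The same paper asks whether limited decay \cite{gaveau} occurs anywhere in the parameter space.

In ref.~\cite{ac}, Aglietti and Cubeddu constructed two high-energy resummations, one of them recursive, and found a posteriori that they work uniformly in $g$. Their method solves an algebraic equation of degree $N$ by radicals, so it covers $N=1,2,3,4$. Larger volumes and limited decay are listed there as future developments. At infinite volume, the convergence radii of the resonance momenta were determined by Aglietti and Santini \cite{geom}.

In ref.~\cite{bdj}, Bl\"umel, Dabaghian and Jensen obtained periodic-orbit and Lagrange series for the individual levels of regular quantum graphs. They assume vertex amplitudes that do not depend on the momentum, which is not the case for (\ref{ham}). Moreover, the resonant regime $g\to0$ approaches the border of their regularity condition.

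Our main result, Th.~\ref{th_main}, removes the poles of ref.~\cite{fv} and the restriction on $N$ of ref.~\cite{ac}, and it comes with a proof of convergence. We construct elementary approximants $k_s^{(i,r)}$ to the $s$-th momentum $k_s$, such that
\beq
\big|k_s^{(i,r)}-k_s\big|\le\frac{1}{N+1}\Big(q^{\,i}+\frac34\,\epsilon^{\,r+1}\Big);
\qquad q\le\frac38,\quad\epsilon\le\frac14;
\eeq
for all $s\ge1$, $N\ge1$ and $g>0$. The prefactor is the mean level spacing. In the limit studied in ref.~\cite{fv}, $q=\OO(g)$ and $\epsilon=\OO(\sqrt g)$. Any order in $g$ is therefore reached uniformly, the points $g_j$ included.

In sec.~\ref{sec_spec} we put the spectral equation in a factorized form. In sec.~\ref{sec_ord} we find where ordinary perturbation theory converges. Sec.~\ref{sec_res} contains the resummation and its error bound. In sec.~\ref{sec_doub} we resolve the doublets, and in sec.~\ref{sec_lim} we answer the question on limited decay. Sec.~\ref{sec_concl} collects the conclusions. Unless otherwise stated, $g>0$ and $N\ge1$ is real.

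\section{Spectrum}
\label{sec_spec}

The energies $E=k^2$ are positive and simple. Matching $\sin(kx)$ to $\sin[k(L-x)]$ at the barrier gives, for $k>0$,
\beq
\label{sec1}
\sin(\pi k)\sin(\pi Nk)+z\sin[\pi(N+1)k]=0;\qquad z=\pi gk.
\eeq
If one of the first two sines vanishes at a root, so does the other. Such roots are the exceptional momenta, which do not depend on $g$. The remaining, normal, momenta satisfy
\beq
\label{sec2}
\cot(\pi k)+\cot(\pi Nk)+\frac1z=0.
\eeq

\subsection{Factorized Form}

Let us assign a phase to each cavity:
\beq
A\equiv\pi k+\beta;\qquad B\equiv\pi Nk+\beta;\qquad
\beta\equiv\frac12\arctan(2z);\qquad\tau\equiv|\tan\beta|.
\eeq
Note that $\tau<1$ and $\tau\le|z|$. Writing the product of sines in eq.~(\ref{sec1}) as a difference of cosines, we obtain
\beq
\label{sec3}
\cos(A+B)=\cos(2\beta)\cos(B-A),
\eeq
a form familiar from optical cavities containing a membrane \cite{jayich}. Expanding $\cos(B\pm A)$ gives the equivalent equation
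\beq
\label{sec4}
\sin A\,\sin B=\tau^2\cos A\,\cos B.
\eeq

\subsection{Labeling of the Levels}

Let us first regard $z\ne0$ as an independent real parameter, and separate the roots as in ref.~\cite{bdj}. By eq.~(\ref{sec3}), at a root $A+B$ is never a multiple of $\pi$. If $\pi s<A+B<\pi(s+1)$, the equation reads
\beq
\label{band}
\pi(N+1)k+2\beta=\pi s+\arccos\big\{(-1)^s\cos(2\beta)\cos[\pi(N-1)k]\big\}.
\eeq
The slope in $k$ of the r.h.s.\ is at most $\pi(N-1)$ in modulus. There is therefore exactly one root $K_s(z)$ for each integer $s$, and it is smooth in $z$. Since the arccosine lies between $2|\beta|$ and $\pi-2|\beta|$,
\beq
\label{Js}
K_s(z)\in J_s\equiv\Big[\frac{s}{N+1},\,\frac{s+1}{N+1}\Big].
\eeq
If $K_s$ is exceptional, it is locally constant. Otherwise eq.~(\ref{sec2}) gives
\beq
\label{dK}
\frac{dK_s}{dz}=-\frac{1}{\pi z^2\big[\csc^2(\pi K_s)+N\csc^2(\pi NK_s)\big]}<0.
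\eeq
For $z>0$ one has $K_0=0$, so the positive roots are those with $s\ge1$. It follows that the $s$-th momentum of the model, in increasing order, is the unique solution of
\beq
\label{fix}
k_s=K_s(\pi gk_s);\qquad s=1,2,3,\dots.
\eeq
For integer $N$, the exceptional momentum $n$ has $s=n(N+1)$. The level $(n,l)$ of ref.~\cite{fv}, which tends to $n+l/N$ for $g\to0$, has $s=n(N+1)+l$ for $l>0$ and $s=n(N+1)+l-1$ for $l\le0$.

\section{Ordinary Perturbation Theory}
\label{sec_ord}

In this section $N$ is an integer. The normal momenta solve
\beq
\label{Fdef}
1+gF(k)=0;\qquad F(k)\equiv\pi k\big[\cot(\pi k)+\cot(\pi Nk)\big].
\eeq
The poles of $F$ are simple and lie at the non-zero multiples of $1/N$. Each pole $\kappa>0$ gives a solution $k(g)$, analytic near $g=0$, with $k(0)=\kappa$. Let $R(\kappa)$ be the convergence radius of its Taylor series.

\begin{theorem}
\label{th_rad}
For $N\to\infty$, uniformly in $\kappa$ and $n$,
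\begin{align}
R(\kappa)&=\frac{|\sin(\pi\kappa)|}{\pi\kappa}\Big[1+\OO\big(N^{-1/2}\big)\Big] &&(\kappa\notin\ZZ);\\
R(n)&=\frac{1}{nN}\Big[1+\OO\big(N^{-1/2}\big)\Big] &&(n=1,2,3,\dots).
\end{align}
\end{theorem}

The proof rests on two criteria.
\begin{enumerate}
\item
{\it If $|F|\le M$ on a simple closed curve enclosing $\kappa$ and no other pole, then $R(\kappa)\ge1/M$.}

For $0<|g|<1/M$, the function $1+gF$ has winding number zero on the curve, hence exactly one zero inside it. This zero is $\kappa+(2\pi i)^{-1}\oint k\,gF'/(1+gF)\,dk$, which is analytic for $|g|<1/M$.
\item
{\it If $|F|\ge M$ on a path joining $\kappa$ to another pole $\kappa'$, then $R(\kappa)\le1/M$.}

Suppose $R>1/M$ and let $G=-1/F$. The identity $G(k(g))=g$ holds for $|g|<R$, so $G$ is locally one-to-one at every point $k(g)$. The points $p$ of the path with $k(G(p))=p$ then form a set which is open and closed and contains $\kappa$. Taking $p=\kappa'$ gives $k(0)=\kappa'$, a contradiction.
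\end{enumerate}
We set $\delta=N^{-1/2}$. In the next two subsections, all the constants implied by $\OO$ are absolute.

\subsection{Non-resonant case}

Let $S=|\sin(\pi\kappa)|$, $T=S/\delta$ and $y=\pi N(k-\kappa)$, so that $\cot(\pi Nk)=\cot y$. We shall use
\beq
\label{elem}
|\cot(\pi\kappa)\pm i|=\frac1S;\qquad
|\cot y\pm i|\le\frac{2}{e^{2T}-1}\le\frac\delta S\quad\text{for }\im y=\pm T.
\eeq

{\it Lower bound.} Take the boundary of the rectangle $|\re y|\le\min(T,\pi/2)$, $|\im y|\le T$, which encloses only the pole $y=0$. On it, $\pi|k-\kappa|\le\sqrt2\,S\delta$. Since $S\le\pi\kappa$, we have
\beq
k=\kappa\,[1+\OO(\delta)];\qquad\cot(\pi k)=\cot(\pi\kappa)+\OO(\delta/S).
\eeq
The horizontal sides are controlled by (\ref{elem}). On the vertical sides, if $T\ge\pi/2$, $\cot y$ is imaginary and of modulus at most one. If $T<\pi/2$, then $|\cot y|\le1/\sin T\le\pi\delta/(2S)$. In every case $|\cot(\pi\kappa)+\cot y|\le[1+\OO(\delta)]/S$. The first criterion applies with $M=(\pi\kappa/S)[1+\OO(\delta)]$.

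{\it Upper bound.} For $\kappa<1/2$, let $\kappa'=\kappa+1/N$. For $\kappa\ge1/2$, let $\kappa'=\kappa\pm1/N$, the step being taken towards a nearest positive integer. Go vertically from $\kappa$ up to $\im y=T$, then horizontally, then vertically down to $\kappa'$. On this path $k=p+ih/\pi$, with $p$ between $\kappa$ and $\kappa'$ and $0\le h\le S\delta$. Furthermore,
\beq
|\cot(\pi k)-i|=\frac{e^{h}}{|\sin(\pi k)|};\qquad
|\sin(\pi k)|^2=\sin^2(\pi p)+\sinh^2h.
\eeq
On the vertical legs, $\cot(\pi Nk)=-i\coth(Nh)$ and $\im\cot(\pi k)\le0$. The sum of the two cotangents is therefore at least $|\cot(\pi k)-i|$ in modulus. On the horizontal leg we use (\ref{elem}). Hence, on the whole path,
\beq
|F(k)|\ge\pi p\Big(\frac{1}{|\sin(\pi k)|}-\frac\delta S\Big).
\eeq
If $\kappa\ge1/2$, then $|\sin(\pi p)|\le S$ and $p\ge\kappa(1-2/N)$. If $\kappa<1/2$, then $\kappa\le p\le2\kappa$ and, by concavity, $0<\sin(\pi p)\le Sp/\kappa$. In both cases $|F|\ge(\pi\kappa/S)[1-\OO(\delta)]$, and the second criterion applies.

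\subsection{Resonant case}

The path just constructed for $\kappa=n-1/N$ ends at $n$. Following it backwards gives $R(n)\le[1+\OO(\delta)]/(nN)$.

For the opposite inequality, take the circle $|y|=\pi(1-\delta)$, with $y=\pi N(k-n)$. On it,
\beq
|\cot y|=\OO(1/\delta);\qquad|\cot(\pi k)|=|\cot(y/N)|=\frac N\pi\,[1+\OO(\delta)].
\eeq
Thus $|F|\le nN[1+\OO(\delta)]$, and the first criterion completes the proof of Th.~\ref{th_rad}.

\subsection{Discussion}

For $\kappa=n+l/N$, with $n\ge1$ and $l\ne0$ fixed, the radius is asymptotically $|l|/(nN)$. This is the modulus of the pole in the resummed formula of ref.~\cite{fv} for that level. The poles at the points (\ref{gj}) are absent from the exact levels, but they do mark the distance of true singularities in the complex $g$-plane. No increase in the perturbative order can carry a level appreciably beyond its first doublet.

\section{Resummed Perturbation Theory}
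\label{sec_res}

We first compute $K_s(z)$ and then solve eq.~(\ref{fix}) by recursion. Working at fixed $gk$ and then iterating is the idea behind the high-energy schemes of ref.~\cite{ac}. What we add is the solution at fixed $z$ for arbitrary $N$, and the bounds on both steps.

Direct iteration of eq.~(\ref{band}) is of little use here. Its Lipschitz constant, $\cos(2\beta)(N-1)/(N+1)$, tends to one in the resonant regime. We replace instead the tangents of $A$ and $B$ by rational functions, so that each step is a quadratic equation. Rational interpolation is a standard device for the secular equations of matrices \cite{bns}.

\subsection{Levels at Fixed $z$}

Given $s\ge1$ and $z\ne0$, define $\hat k$, a sign $\sigma=\pm1$ and $\omega\in[0,1]$ by
\beq
\hat k\equiv\frac{s+1/2-2\beta/\pi}{N+1};\qquad
\frac{2s+1+2(N-1)\beta/\pi}{N+1}=\sigma\omega\quad(\mathrm{mod}\ 2).
\eeq
Note that $\hat k\in J_s$. We trade $k$ for a variable $v$ through
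\beq
\label{ab}
k=\hat k-\frac{\sigma v}{2};\qquad a\equiv\omega-v;\qquad b\equiv1-\omega-Nv.
\eeq
Direct substitution gives $A=\sigma\pi a/2$ and $B=\sigma\pi b/2$, both modulo $\pi$, and
\beq
\label{sumAB}
A+B=\pi\Big(s+\frac12\Big)-\frac{\sigma\pi}{2}(1-a-b).
\eeq
If $\omega=0$ or $1$, then $v=0$ solves eq.~(\ref{sec4}), so $K_s=\hat k$. For $0<\omega<1$, eq.~(\ref{sec4}) reads $\tan(\pi a/2)\tan(\pi b/2)=\tau^2$, that is,
\beq
\label{exact}
\frac{ab}{(1-a)(1-b)}=\tau^2e^{\lambda(a)+\lambda(b)};\qquad
\lambda(a)\equiv\log\Big[\frac{a}{1-a}\cot\frac{\pi a}{2}\Big].
\eeq
By eq.~(\ref{sumAB}), a solution with $a,b\in(0,1)$ is the root $K_s$.

All the rapid variation is now on the l.h.s.\ of eq.~(\ref{exact}). Indeed, Euler's integral for $\pi/\sin(\pi a)$ gives
\beq
\label{lam}
\lambda'(a)=\frac1a+\frac1{1-a}-\frac{\pi}{\sin(\pi a)}=\int_0^1\frac{u^a+u^{1-a}}{1+u}\,du.
\eeq
The numerator of the integrand is $2\sqrt u\cosh[(a-\frac12)\log u]$, and $\lambda(1/2)=0$. Hence $\lambda$ is odd in $a-1/2$ and has positive Taylor coefficients in this variable. Since $\lambda(1)=\log(\pi/2)$ and $\lambda'(1)=1$,
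\beq
\label{lambd}
|\lambda(a)|\le\log\frac\pi2,\qquad|\lambda'(a)|\le1
\qquad\text{for complex }\Big|a-\frac12\Big|\le\frac12.
\eeq

If the r.h.s.\ of eq.~(\ref{exact}) is replaced by a constant $\mu\in(0,1]$, we obtain
\beq
(1-\mu)Nv^2-(c_0+c_1\mu)\,v+(1-\mu)\,\omega(1-\omega)=0,
\eeq
where $c_0\equiv1-\omega+N\omega$ and $c_1\equiv\omega+N(1-\omega)$. This polynomial is non-negative at $v=0$ and negative at $v=\min[\omega,(1-\omega)/N]$. Its smaller root therefore has $a,b\in(0,1)$ and $a+b\le1$. Explicitly,
\beq
\label{V}
V(\mu)=\frac{2(1-\mu)\,\omega(1-\omega)}
{c_0+c_1\mu+\sqrt{(c_0+c_1\mu)^2-4N(1-\mu)^2\omega(1-\omega)}}.
\eeq
The denominator is at least one. Starting from $v_0=V(\tau^2)$, we define
\beq
\label{inner}
v_{r+1}=V\Big(\tau^2e^{\lambda(\omega-v_r)+\lambda(1-\omega-Nv_r)}\Big);
\qquad K_s^{(r)}(z)\equiv\hat k-\frac{\sigma v_r}{2}.
\eeq
The sign $\sigma$ changes only at $\omega=0,1$, where $V$ vanishes, so $K_s^{(r)}$ is continuous in $z$.

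\begin{lemma}
\label{lem_in}
For every $r\ge0$, $K_s^{(r)}(z)$ lies in $J_s$, and
\beq
\big|K_s^{(r)}(z)-K_s(z)\big|\le\frac{\log(\pi/2)}{N+1}\,\epsilon_z^{\,r+1};
\qquad\epsilon_z\equiv\min\Big\{\frac14,\ \frac{(N+1)\tau}{2\sqrt N}\Big\}.
\eeq
\end{lemma}

\begin{proof}
We may assume $0<\omega<1$. Let $P=\log\mu$ and $P_0=2\log\tau$. Regard $v=V(e^P)$ and $\Lambda\equiv\lambda(a)+\lambda(b)$ as functions of $P\le P_0$. Then eq.~(\ref{exact}) becomes
\beq
\label{Peq}
P=P_0+\Lambda(P),
\eeq
and (\ref{inner}) is its iteration from $P_0$. Differentiating $P=\log\frac{a}{1-a}+\log\frac{b}{1-b}$ gives
\beq
\label{Ddef}
v'=-\frac1D;\qquad\Lambda'=\frac{\lambda'(a)+N\lambda'(b)}{D};\qquad
D\equiv\frac{1}{a(1-a)}+\frac{N}{b(1-b)}.
\eeq
Clearly $D\ge4(N+1)$. Also $ab(1-a)(1-b)\le\mu\le\tau^2$, so the arithmetic--geometric mean inequality gives $D\ge2\sqrt N/\tau$. Together with (\ref{lambd}), these bounds imply
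\beq
|v'|\le\frac{\epsilon_z}{N+1};\qquad0\le\Lambda'\le\epsilon_z.
\eeq
Since $b\le1-a$, we also have $-2\log(\pi/2)\le\Lambda\le0$.

The r.h.s.\ of eq.~(\ref{Peq}) is therefore an increasing contraction of $(-\infty,P_0]$ into itself. The iterates $P_r$ decrease to its fixed point $P_*$, with $P_r-P_*\le2\log(\pi/2)\,\epsilon_z^{\,r}$. The bound on $v'$ then gives the error estimate. Finally, $0\le v_r\le v(P_*)$, so $K_s^{(r)}$ lies between $\hat k$ and $K_s$, which both belong to $J_s$.
\end{proof}

The function $K_s$ can also be written without any recursion.

\begin{lemma}
\label{lem_ser}
For $0<\omega<1$, with the notation above,
\beq
\label{series}
K_s(z)=\hat k-\frac\sigma2\bigg\{v(P_0)+\sum_{h=1}^\infty\frac1{h!}\,
\frac{d^{h-1}}{dP^{h-1}}\Big[v'(P)\,\Lambda(P)^h\Big]_{P=P_0}\bigg\}.
\eeq
The $h$-th term of the sum is at most $\pi\rho^h/[4h(N+1)]$ in modulus, where $\rho=(4/\pi)\log(\pi/2)<0.58$.
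\end{lemma}

\begin{proof}
Let $c=2\sqrt{N\omega(1-\omega)}$, so that $c\le c_0$ and $c\le c_1$. The radicand in eq.~(\ref{V}) is
\beq
\big[c_0-c+(c_1+c)\mu\big]\,\big[c_0+c+(c_1-c)\mu\big].
\eeq
For $|\arg\mu|<\pi$, both factors have argument between $0$ and $\arg\mu$. The same then holds for the square root and for $c_0+c_1\mu$, so their sum does not vanish. Hence $v(P)$ is analytic for $|\im P|<\pi$.

For $0<\im P<\pi$, $v$ cannot be real, because $\mu$ is not. Since $v'<0$ on the real axis, $\im v<0$ in this strip, and $a,b$ lie in the upper half-plane. The numbers $p_a=\log\frac a{1-a}$ and $p_b=\log\frac b{1-b}$ thus have positive imaginary parts, which add up to $\im P$. The lower half-strip follows by conjugation.

For $|\im P|\le\pi/2$ we therefore have $|\im p_a|,|\im p_b|\le\pi/2$. This means that $a$ and $b$ lie in the disc of eq.~(\ref{lambd}), so $|\Lambda|\le\pi\rho/2$. Moreover, $1/[a(1-a)]=2+2\cosh p_a$ has real part at least $2$, and similarly for $b$. Hence $|v'|\le1/[2(N+1)]$.

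On the circle $|P-P_0|=\pi/2$ we have $|\Lambda|<|P-P_0|$. This is the hypothesis of Lagrange's theorem (\cite{ww}, sec.~7.32), which gives eq.~(\ref{series}) for the unique root of eq.~(\ref{Peq}) inside the circle. Cauchy's inequality on the same circle bounds the terms.
\end{proof}

\subsection{Levels at Fixed Coupling}

\begin{theorem}
\label{th_main}
Let $g>0$, $N\ge1$, $s\ge1$ and $r\ge0$. Define
\beq
\label{outer}
k_s^{(0,r)}=\frac{s}{N+1};\qquad k_s^{(i+1,r)}=K_s^{(r)}\big(\pi g\,k_s^{(i,r)}\big).
\eeq
Then, for every $i\ge0$,
\beq
\label{main}
\big|k_s^{(i,r)}-k_s\big|\le\frac{1}{N+1}\Big(q^{\,i}+\frac34\,\epsilon^{\,r+1}\Big),
\eeq
where
\beq
\label{qeps}
q=\min\Big\{\frac38,\ \frac{N+1}{N}\,g,\ \frac{N+1}{2\pi s\sqrt N}\Big\};\qquad
\epsilon=\min\Big\{\frac14,\ \frac{\pi g(s+1)}{2\sqrt N}\Big\}.
\eeq
If the series (\ref{series}) is used in place of $K_s^{(r)}$, the term containing $\epsilon$ is absent.
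\end{theorem}

\begin{proof}
We show that $\Psi(k)\equiv K_s(\pi gk)$ satisfies $|\Psi'|\le q$ on $J_s$. For an exceptional level there is nothing to prove. Otherwise let $C_1=\cot(\pi K_s)$ and $C_2=\cot(\pi NK_s)$. By eq.~(\ref{dK}), with $z=\pi gk$,
\beq
|\Psi'(k)|=\frac{g}{z^2\big(N+1+C_1^2+NC_2^2\big)};\qquad C_1+C_2=-\frac1z.
\eeq
The Cauchy--Schwarz inequality gives $z^2(C_1^2+NC_2^2)\ge N/(N+1)$. Therefore
\beq
\label{lip}
|\Psi'(k)|\le\frac{g}{(N+1)z^2+N/(N+1)}
\le\min\Big\{\frac{N+1}{N}\,g,\ \frac{1}{2\pi k\sqrt N}\Big\}.
\eeq
Since $k\ge s/(N+1)$, this accounts for the last two entries of $q$. For the first entry we distinguish two cases.
\begin{enumerate}
\item
Let $s>(N-1)/2$. Then $s\ge\max\{1,(N-1)/2\}$. With this lower bound on $s$, the third entry of $q$ is largest at $N=3$, where it equals $2/(\pi\sqrt3)<3/8$.
\item
Let $s\le(N-1)/2$. Then $0<K_s\le1/2$ by (\ref{Js}), so $C_1\ge0$ and $|C_2|\ge1/z$. Hence
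\beq
|\Psi'(k)|\le\frac{g}{(N+1)z^2+N}\le\frac{1}{2\pi k\sqrt{N(N+1)}}\le\frac{\sqrt2}{2\pi}<\frac38.
\eeq
\end{enumerate}
By Lemma~\ref{lem_in}, all the iterates stay in $J_s$. There $\tau\le\pi g(s+1)/(N+1)$, so $\epsilon_z\le\epsilon$. The errors $e_i=(N+1)|k_s^{(i,r)}-k_s|$ thus satisfy
\beq
e_0\le1;\qquad e_{i+1}\le q\,e_i+\log(\pi/2)\,\epsilon^{\,r+1}.
\eeq
Summing the geometric series, and using $\frac85\log\frac\pi2<\frac34$, we obtain (\ref{main}).
\end{proof}

\subsection{Discussion}

\begin{enumerate}
\item
Each approximant is an elementary, bounded and continuous function of $g$. It follows the same level for all $g>0$. Resonant, non-resonant and exceptional levels are given by the same formula.
\item
Consider the limit of ref.~\cite{fv}: $g\to0$ with $N=\xi/g$ and $k_s$ bounded. Then $q=\OO(g)$ and $\epsilon=\OO(\sqrt g)$, so for $i\ge1$
\beq
k_s=k_s^{(i,\,2i-1)}+\OO\big(g^{i+1}\big).
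\eeq
This holds uniformly for $\xi$ in any compact subset of $(0,\infty)$. The case $i=3$ has the nominal accuracy of the formulae of ref.~\cite{fv}, and retains it at their poles.
\item
With the series (\ref{series}), a single step gives
\beq
\Big|k_s-K_s\Big(\frac{\pi gs}{N+1}\Big)\Big|\le\min\Big\{\frac gN,\ \frac{1}{2\pi s\sqrt N}\Big\}.
\eeq
Each further step multiplies the bound by a factor not exceeding $2g$, whatever $N$ and $s$ are. No secular term is left.
\item
The bound $q\le3/8$ shows why a high-energy scheme can work also at low energy and strong coupling, as observed for $N\le4$ in ref.~\cite{ac}.
\item
The sign of $g$ entered the estimates only in case 2 of the proof. For $g<0$, the bound (\ref{main}) on the solution of eq.~(\ref{fix}) therefore holds with $|g|$ in place of $g$, provided one of the last two entries of $q$ is at most $3/8$. This includes $-3/16\le g<0$ for all $N\ge1$ and $s\ge1$. The bound state is not covered.
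\end{enumerate}

\section{Quasi-Degenerate Doublets}
\label{sec_doub}

From now on $z=\pi gk$, so $\beta$, $\tau$, $A$ and $B$ are increasing functions of $k$. We fix a resonance $n$ and define its position $\tilde k$ by $A(\tilde k)=\pi n$. This gives
\beq
\tilde k=n\,(1-g+g^2)+\OO(g^3).
\eeq
The nearby levels are controlled by two parameters:
\beq
\label{etatheta}
\eta\equiv\pi^2n^2g^2N;\qquad
\theta\equiv B(\tilde k)=\pi(N-1)\tilde k\quad(\mathrm{mod}\ \pi);\qquad
-\frac\pi2<\theta\le\frac\pi2.
\eeq
The first is $\pi/2$ times the ratio of the resonance width $4\pi n^3g^2$ to the energy spacing $2n/N$. The second is the detuning from the closest mode of the large cavity. For $m\in\ZZ$, let $Y_m$ be the unique solution of
\beq
\label{BJ}
Y=\eta\cot(Y+\theta);\qquad\pi m<Y+\theta<\pi(m+1).
\eeq
This is the level equation of the Bixon--Jortner model \cite{bj} (see ref.~\cite{ico} for a recent account). We need to control its relative error, since the splittings are much smaller than the mean spacing.

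\begin{theorem}
\label{th_scal}
Fix $n$ and $m$, and let $g\to0$ and $N\to\infty$ independently. There is exactly one momentum with $\pi m<\theta+B(k)-B(\tilde k)<\pi(m+1)$. Uniformly in $\eta$ and $\theta$, it satisfies
\beq
k=\tilde k+\frac{Y_m}{\pi N}\Big[1+\OO\Big(g+\frac1N\Big)\Big].
\eeq
\end{theorem}

\begin{proof}
Let $Y=B(k)-B(\tilde k)$, which is bounded on the given interval. Since $0<d\beta/dk\le\pi g$, each of the relations
\beq
\label{rel}
\pi N(k-\tilde k)\simeq Y;\qquad N\tan A\simeq Y;\qquad N\tau^2\simeq\eta
\eeq
holds there up to a factor $1+\OO(g+1/N)$. Eq.~(\ref{sec4}) reads $\tau^{-2}\tan A=\cot(Y+\theta)$. Its l.h.s.\ increases with $k$, because $\tan A=\OO(1/N)$ and $d\log\tau/dk=\cos(2\beta)/k=\OO(1)$. Its r.h.s.\ decreases from $+\infty$ to $-\infty$. There is therefore exactly one root.

By (\ref{rel}), this root solves eq.~(\ref{BJ}) with $\eta$ replaced by $\eta\,[1+\OO(g+1/N)]$. Either $Y_m$ vanishes for all $\eta$, or
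\beq
\frac{\partial\log|Y_m|}{\partial\log\eta}=\frac{1}{1+\eta\csc^2(Y_m+\theta)}\in(0,1).
\eeq
In both cases $Y=Y_m[1+\OO(g+1/N)]$.
\end{proof}

\subsection{Positions and Splittings}

Let $N$ be an integer. We define the center of a doublet by $\theta=0$, which means $(N-1)(n-\tilde k)=j$ with $j$ an integer. Since $\beta(\tilde k)=\pi(n-\tilde k)$, the centers lie exactly at
\beq
\bar g_j=\frac{\tan\big[2\pi j/(N-1)\big]}{2\pi\big[n-j/(N-1)\big]};\qquad1\le j<\frac{N-1}{4}.
\eeq
For $j\ll N$ they reduce to the points (\ref{gj}). At $\theta=0$ one has $Y_{-1}=-Y_0$, and Th.~\ref{th_scal} gives the splitting
\beq
\Delta k_j=\frac{2Y_0}{\pi N}\Big[1+\OO\Big(\frac jN\Big)\Big];\qquad
Y_0\tan Y_0=\frac{\pi^2j^2}{N}.
\eeq
In particular,
\beq
\Delta k_j\simeq\frac{2j}{N^{3/2}}\quad\big(j\ll\sqrt N\big);\qquad
\Delta k_j\simeq\frac1N\quad\big(\sqrt N\ll j\ll N\big).
\eeq
The crossover is at $\eta\approx1$, i.e.\ at $j\approx\sqrt N/\pi$. For $N=199$ this is $j\approx4.5$, which explains the numerical observation in ref.~\cite{fv} that the doublets fade around $j=5$.

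\subsection{Comparison with the Multi-Scale Expansion}

For integer $N$ and $g\to0$ at fixed $\eta$, eq.~(\ref{etatheta}) gives $\theta=-\pi n\xi+\eta/(\pi n)+o(1)$, modulo $\pi$. Let $C=\cot(\pi n\xi)$ be held fixed. The small root of eq.~(\ref{BJ}) then has the expansion
\beq
Y=-\eta\,C+\eta^2\,(1+C^2)\Big(C-\frac{1}{\pi n}\Big)+\OO(\eta^3).
\eeq
In the same limit, the third-order resonant formula of ref.~\cite{fv} reduces exactly to the two terms shown. Its expansion parameter is therefore $\eta$ rather than $g$. Even away from the poles, that truncation requires $g\ll1/(n\sqrt N)$, and $g\ll1$ is not enough. Th.~\ref{th_main} has no such restriction.

\section{Limited Decay}
\label{sec_lim}

Let the initial state $\phi_n$ be equal to $\sqrt{2/\pi}\sin(nx)$ in the small cavity and to zero outside it. The no-decay probability is
\beq
P_{ND}(t)=\Big|\sum_{s=1}^\infty w_s\,e^{-ik_s^2t}\Big|^2;\qquad
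w_s\equiv|\langle\psi_s|\phi_n\rangle|^2;\qquad\sum_sw_s=1;
\eeq
where the $\psi_s$ are the normalized eigenfunctions. We call the decay limited if $\inf_tP_{ND}(t)>0$. The probability of finding the particle in the small cavity is at least $P_{ND}$, so in that case it too stays away from zero.

Let $W=\max_sw_s$. A dominant weight is a known cause of limited decay \cite{gaveau}. In Winter model it turns out to be, generically, the only one.

\subsection{Arbitrary Volume}

\begin{theorem}
\label{th_dec}
For all $N\ge1$ and $g>0$,
\beq
\label{infP}
\inf_{t\ge0}P_{ND}(t)\ge\big[\max(0,\,2W-1)\big]^2.
\eeq
For each $N$, equality holds for all $g$ outside a countable set.
\end{theorem}

\begin{proof}
The inequality is the triangle inequality. To prove equality, we show that the energies are generically independent over the rationals.

The function $f(E)=-F(\sqrt E)$, with $F$ as in eq.~(\ref{Fdef}), is meromorphic in $E$. It has simple poles $0<\mathcal E_1<\mathcal E_2<\cdots$. By the partial fraction expansion of the cotangent, $f'>0$ on the real axis away from the poles. Also $f\to-\infty$ for $E\to-\infty$. For every real $\gamma$, the equation $f(E)=\gamma$ thus has one solution $E_h(\gamma)$ in each interval $(\mathcal E_{h-1},\mathcal E_h)$, where $\mathcal E_0=-\infty$. These solutions are analytic in $\gamma$, and for $\gamma=1/g$ they are the normal energies.

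Near $\mathcal E_h$ the equation $1/f=g$ has a solution analytic at $g=0$. It equals $E_h(1/g)$ for $g>0$ and $E_{h+1}(1/g)$ for $g<0$. (A shift of the labels around a loop of couplings is a known property of point interactions \cite{cheon}.)

Suppose that a non-trivial finite combination $\sum_hm_hE_h(\gamma)$ is constant on an interval, and hence for all real $\gamma$. If $m_1=0$, continuation through $g=0$ shows that $\sum_hm_hE_{h-1}(\gamma)$ is constant as well. Repeating this step, we may assume $m_1\ne0$. But for $\gamma\to-\infty$, $E_1$ diverges while all the other $E_h$ remain bounded. This is a contradiction.

A non-trivial integer combination of the $E_h$ is thus a non-constant analytic function, and it takes integer values only at countably many $g$. There are countably many such combinations. Outside a countable set of couplings, the numbers $n^2,E_1,E_2,\dots$ are therefore rationally independent.

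An exceptional eigenfunction is proportional to $\sin(px)$ with $p$ an integer, and it is orthogonal to $\phi_n$ unless $p=n$. All the energies with non-zero weight are thus in the above list. By Kronecker's theorem, any finite number of the phases $k_s^2t$ come arbitrarily close, modulo $2\pi$, to any prescribed values.

Take finitely many weights, including the largest, with sum $\Sigma$. By the polygon inequality, the minimum of $|\sum w_se^{i\varphi_s}|$ over the phases is $\max(0,2W-\Sigma)$. The omitted terms contribute at most $1-\Sigma$. Letting $\Sigma\to1$ gives equality in (\ref{infP}).
\end{proof}

\subsection{Large Volume}

\begin{theorem}
\label{th_phase}
Fix $n$. Let $N\to\infty$ and $g\to0$, in such a way that $\eta\to\eta_0\in(0,\infty)$ and $|\theta|\to d\in[0,\pi/2]$. Then
\beq
\label{Wlim}
W\to\frac{\eta_0}{\eta_0+\eta_0^2+Y^2},
\eeq
where $Y\in[0,\pi/2-d]$ solves $Y=\eta_0\cot(Y+d)$. The limit exceeds $1/2$ if and only if
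\beq
\label{phase}
\eta_0<1\qquad\text{and}\qquad d>\arcsin\sqrt{\eta_0}-\sqrt{\eta_0(1-\eta_0)}.
\eeq
\end{theorem}

\begin{proof}
A normal eigenfunction is proportional to $\sin(kx)$ in the small cavity and to $Q\sin[k(L-x)]$ in the large one, with $Q=\sin(\pi k)/\sin(\pi Nk)$. Elementary integration and eq.~(\ref{sec2}) give its weight:
\beq
w=\bigg[\frac{2n\sin(\pi k)}{\pi(k^2-n^2)}\bigg]^2
\bigg[1+NQ^2+\frac{\sin^2(\pi k)}{\pi^2gk^2}\bigg]^{-1}.
\eeq
Writing $Q=\sin(A-\beta)/\sin(B-\beta)$ and using eq.~(\ref{sec4}), we find $Q=-\tau\cos A/\sin B$.

Eq.~(\ref{BJ}) is symmetric under $(Y,\theta)\to(-Y,-\theta)$, so it is enough to treat a subsequence with $\theta\to d$. For the $m$-th level of Th.~\ref{th_scal} we have $k-n=\OO(g)$, because $1/N=\OO(g^2)$. Hence its weight tends to the Bixon--Jortner value
\beq
\bar w_m=\frac{1}{1+\eta_0\csc^2(Y_m+d)}=\frac{\eta_0}{\eta_0+\eta_0^2+Y_m^2},
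\eeq
where $Y_m$ is now evaluated at $(\eta_0,d)$.

We must check that no weight escapes to distant levels. The zeros of $Y-\eta_0\cot(Y+d)$ are all real, because its imaginary part has the sign of $\im Y$. The $\bar w_m$ are the residues of its reciprocal. Integrating the reciprocal over large squares on which the cotangent is bounded gives $\sum_m\bar w_m=1$. Since the exact weights also add up to one, $W\to\max_m\bar w_m$.

The largest $\bar w_m$ belongs to the smallest $|Y_m|$. We have $0\le Y_0\le\pi/2-d$. As a function of $\theta$, $Y_0$ is decreasing and $Y_{-1}(\theta)=-Y_0(-\theta)$, so $|Y_{-1}|\ge Y_0$. All the other roots exceed $\pi/2$ in modulus. This proves (\ref{Wlim}).

The limit exceeds $1/2$ exactly when $Y_0^2<\eta_0(1-\eta_0)$. Since $d=\arctan(\eta_0/Y_0)-Y_0$ decreases with $Y_0$, this condition is equivalent to (\ref{phase}).
\end{proof}

At sufficiently large $N$, the decay is therefore limited in the region (\ref{phase}), with the explicit lower bound given by (\ref{infP}) and (\ref{Wlim}). Outside the closure of that region, $P_{ND}(t)$ comes arbitrarily close to zero, except possibly for countably many couplings. For small $\eta_0$, this happens only in narrow windows around the doublets, of half-width $d\simeq\frac23\eta_0^{3/2}$. The windows widen with $\eta_0$ and merge at $\eta_0=1$, that is, at
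\beq
\label{gc}
g=\frac{1}{\pi n\sqrt N}.
\eeq

\section{Conclusions}
\label{sec_concl}

Eqs.~(\ref{V}), (\ref{inner}) and (\ref{outer}) give all the momenta of the repulsive Winter model, at any volume $N\ge1$, with the error bound (\ref{main}). The resummation converges and has no poles. It requires neither excluded couplings nor a matching of the levels.

Two scales of the coupling emerge near the $n$-th resonance. At $g\simeq1/(nN)$, the ordinary series of the resonant level ceases to converge and the first doublet appears. At the larger scale (\ref{gc}), the width of the resonance becomes comparable to the level spacing. There the multi-scale expansion at fixed $gN$ loses its small parameter, the doublets dissolve and limited decay disappears.

Some problems remain open. Our bound does not cover the bound state, nor the lowest levels at strong attractive coupling. Th.~\ref{th_dec} gives the infimum of the no-decay probability, but not the time needed to approach it. That would require quantitative information on the arithmetic of the energies.

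\end{document}
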